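# Maximizing H-colorings under a minimum degree condition: a finite list of extremal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every δ ≥ 3 we give a finite list of graphs, independent of H, with the following property. Among n-vertex graphs of minimum degree at least δ, the number of H-colorings is maximized either by K_{δ,n−δ} or, up to divisibility, by disjoint copies of a graph on the list. The listed graphs have at most 3δ + O(log δ) vertices, and n need only be linear in δ. For δ = 3 the list is K₄, K_{1,2,2}, K_{3,3}. We also show that no finite list exists for d-regular graphs when d ≥ 5, which disproves a conjecture of Sernau and Zhao.

## 1. Introduction

Throughout, H is a finite graph with at least one edge, possibly with loops. Its maximum degree is Δ, where a loop counts once. The graphs being colored are finite and simple. We write hom(G,H) for the number of homomorphisms G → H, also called H-colorings, and |G| for the order of G.

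### Previous results

Engbers [3] proved that if δ ∈ {1,2}, n is large, and G has n vertices and minimum degree δ, then
$$\hom(G,H)\le\max\{\hom(K_{\delta+1},H)^{n/(\delta+1)},\ \hom(K_{\delta,\delta},H)^{n/(2\delta)},\ \hom(K_{\delta,n-\delta},H)\}.$$
For δ ≥ 3 the following was known.

* If hom(K₂,H) < Δ², then K_{δ,n−δ} is the unique maximizer for n ≥ (c_H)^δ. Under a further hypothesis on H, n ≥ c_Hδ² suffices [3]. For independent sets, n ≥ 2δ suffices [2].
* Guggiari and Scott [7], extending [4], proved that K_{δ,n−δ} is a maximizer among *connected* graphs for large n. They removed connectivity when δ is large in terms of H and no component of H is K_{Δ,Δ} or the fully looped K_Δ. They also showed that the three-term inequality above fails for every δ ≥ 3.
* Engbers [5] proved a corrected inequality. Its maximum runs over K_{δ,n−δ} and all graphs of minimum degree δ with at most κ(δ,H) vertices, so the list depends on H.

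For d-regular graphs, Sernau [14] suggested, and Zhao [15, Conjecture 2.9] stated as a conjecture, that some finite list independent of H always contains a maximizer of hom(G,H)^{1/|G|}. This is recorded as open in [5]. Among bipartite graphs [6], and more generally triangle-free graphs [13], K_{d,d} is always a maximizer.

### New results

Put 𝓕₃ = {K₄, K_{1,2,2}, K_{3,3}}. For δ ≥ 4, let 𝓕_δ be the set of connected graphs of minimum degree at least δ in which every spanning tree has fewer than 3δ leaves. Every member of 𝓕_δ has fewer than 12δ vertices, and at most 3δ + O(log δ) vertices (Section 2). Define
$$\lambda=\lambda(\delta,H)=\max_{F\in\mathcal F_\delta}\hom(F,H)^{1/|F|}.$$

**Theorem 1.** *For every H there is a constant C_H such that the following holds for every δ ≥ 3 and every n-vertex graph G of minimum degree at least δ.*

*(a) If λ ≥ Δ, then hom(G,H) ≤ λⁿ.*

*(b) If λ < Δ and n ≥ C_Hδ, then hom(G,H) ≤ hom(K_{δ,n−δ},H), with equality only for G = K_{δ,n−δ}.*

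*In particular, for n ≥ C_Hδ,*
$$\hom(G,H)\le\max\Big\{\max_{F\in\mathcal F_\delta}\hom(F,H)^{n/|F|},\ \hom(K_{\delta,n-\delta},H)\Big\}.\tag{1}$$

The bound in (a) is attained by disjoint copies of a graph that attains λ. The theorem improves the earlier results in three ways.

1. **The list is independent of H.** Its graphs have order linear in δ. This is optimal up to a factor 3/2 + o(1), since H = K₂ requires a graph with at least 2δ vertices.
2. **The threshold for n is linear in δ, for every H.** The hypothesis hom(K₂,H) < Δ² implies λ < Δ, by (2) below. So (b) replaces both (c_H)^δ and c_Hδ² by C_Hδ. Linear growth is necessary, since K_{δ,n−δ} has minimum degree δ only when n ≥ 2δ.
3. **The list for δ = 3 is exact.** None of K₄, K_{1,2,2}, K_{3,3}, K_{3,n−3} can be omitted from (1). To see this, take H to be, respectively, two looped vertices, many disjoint triangles (as in [7]), K₂, and an edge with one looped end.

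The main tool is an inequality whose hypothesis does not involve H.

**Theorem 2.** *Let δ ≥ 2. Let G be an n-vertex graph of minimum degree at least δ that has a spanning tree with at least 3δ leaves. Then for every H,*
$$\hom(G,H)\le\Delta^{\,n-2\delta}\hom(K_{\delta,\delta},H).$$

Regular graphs behave differently.

**Theorem 3.** *Let d ≥ 5, m ≥ 2 and n = m(d+1). There are a connected d-regular graph G on n vertices and a loopless graph H such that*
$$\hom(G,H)^{1/n}>\hom(F,H)^{1/|F|}$$
*for every F with minimum degree at least d and fewer than n vertices, and also for F = K_{d,n−d}.*

Thus the conjecture of Sernau and Zhao is false for every d ≥ 5. Theorem 3 also shows that for δ ≥ 5 the threshold for n in (1) must depend on H.

## 2. Preliminaries

We use three published results.

**(P1)** An n-vertex graph of minimum degree at least δ has a dominating set of size at most γn, where γ = (1 + ln(δ+1))/(δ+1). See [1, Theorem 1.2.2].

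**(P2)** A connected n-vertex graph of minimum degree at least 3 has a spanning tree with at least n/4 + 2 leaves [9].

**(P3)** Fix δ ≥ 3 and H, and let n be large. Every connected n-vertex G of minimum degree at least δ satisfies hom(G,H) ≤ hom(K_{δ,n−δ},H). If some component of H is neither a fully looped complete graph nor a balanced complete bipartite graph, equality holds only for G = K_{δ,n−δ}. This is [7, Corollary 1.2].

By (P2), every F ∈ 𝓕_δ has |F| < 12δ. In a connected graph, a dominating set D extends to a connected dominating set of size at most 3|D|, because adding at most two vertices always merges two of its components. So (P1) gives a spanning tree of F with at least (1−3γ)|F| leaves. Hence |F| ≤ 3δ + O(log δ).

**Normalization.** Put
$$z(G)=\hom(G,H)/\Delta^{|G|}.$$
This is multiplicative over components. A vertex with an already colored neighbor has at most Δ available colors. Therefore
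$$z(G)\le z(F)\quad\text{if $G$ is connected and $F$ is a nonempty subgraph of $G$.}\tag{2}$$

**Entropy.** Let Ent denote Shannon entropy with natural logarithms. For a random k-tuple Z of vertices of H, put
$$h(Z)=\operatorname{Ent}(Z)-k\ln\Delta,\qquad h(Z\mid Z')=\operatorname{Ent}(Z\mid Z')-k\ln\Delta.$$
The standard properties of entropy give the following.

* The function h obeys the chain rule, and further conditioning does not increase it.
* If Z is a single color that is always adjacent to a given coordinate of Z′, then h(Z | Z′) ≤ 0.
* If Z is always an H-coloring of F, then h(Z) ≤ ln z(F), with equality when Z is uniform.

For a random H-coloring X of G and S ⊆ V(G), we write h(S) for h((X_v)_{v∈S}), and similarly for conditional terms. Adding vertices one at a time gives
$$h(T)\le h(S)\quad\text{if }\emptyset\ne S\subseteq T\text{ and }G[T]\text{ is connected.}\tag{3}$$

## 3. Proof of Theorem 2

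Comparison with K_{δ,δ} by entropy goes back to Kahn [8] and Galvin and Tetali [6]. We also use conditionally independent copies, as in [10], and a randomly ordered chain rule, as in [12].

The next lemma says that if a star has more normalized entropy than K_{δ,δ} can have, then its center loses entropy even when only some of its leaves are revealed.

**Lemma 4.** *Let Y, X₁, …, X_δ be random colors such that Y is always adjacent to every X_i. Put*
$$\mu=h(Y,X_1,\dots,X_\delta)-\ln z(K_{\delta,\delta}).$$
*For 1 ≤ j ≤ δ, let φ_j be the average of −h(Y | X_J) over the j-element sets J ⊆ {1,…,δ}. Then*
$$\varphi_j\ge\frac{(j-1)\mu}{(\delta-1)^2}.$$

*Proof.* We use induction on j. We have φ₁ ≥ 0, so let j ≥ 2. Define
$$b(J)=h(X_J)+\delta\,h(Y\mid X_J)=h(Y,X_J)+(\delta-1)h(Y\mid X_J).$$
Fix a j-element set J and i ∈ J, and put J′ = J∖{i}. Let **Y** = (Y₁,…,Y_δ) consist of conditionally independent copies of Y given X_J. Then h(X_J,**Y**) = b(J), and subadditivity gives h(X_{J′},**Y**) ≤ b(J′). Thus
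$$h(X_i\mid X_{J'},\mathbf Y)\ge b(J)-b(J').$$

Now draw δ−j further colors independently from the conditional distribution of X_i given (X_{J′},**Y**). Each of them is adjacent to all of Y₁,…,Y_δ. Together with X_J and **Y**, they form a random H-coloring of K_{δ,δ}. Hence
$$\ln z(K_{\delta,\delta})\ge b(J)+(\delta-j)\big(b(J)-b(J')\big).\tag{4}$$

Let a_j be the average of h(Y,X_J) over j-element sets J. The average of b(J) is then a_j − (δ−1)φ_j. The increment a_j − a_{j−1} is the average of h(X_i | Y,X_{J′}), so it is nonincreasing in j. Consequently
$$a_j+(\delta-j)(a_j-a_{j-1})\ge a_\delta.$$
Averaging (4) over J and i therefore gives
$$\mu\le(\delta-1)\big[\varphi_j+(\delta-j)(\varphi_j-\varphi_{j-1})\big].$$
By the induction hypothesis,
$$(\delta-j+1)\varphi_j\ge\frac{\mu}{(\delta-1)^2}\big[\delta-1+(\delta-j)(j-2)\big]=\frac{\mu}{(\delta-1)^2}(\delta-j+1)(j-1).\qquad∎$$

*Proof of Theorem 2.* We may assume hom(G,H) > 0. Let X be a uniform H-coloring of G, and put V = V(G) and B = ln z(K_{δ,δ}). We must show that h(V) ≤ B.

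Fix a spanning tree with at least 3δ leaves. For each vertex v, choose a set N_v of δ neighbors that includes a neighbor of v in the tree. Among the sets N_v ∪ {v}, let S minimize h, and write h(S) = B + μ. If μ ≤ 0 we are done by (3), so assume μ > 0.

The set S contains an edge of the tree, so it contains at most δ leaves. Let L be the set of leaves outside S, and let T = V∖L. Then |L| ≥ 2δ, the graph G[T] is connected, and every vertex of L has a neighbor in T. By (3), h(T) ≤ B + μ.

Order V uniformly at random, and let P_v be the set of vertices preceding v. For each order, the chain rule gives
$$h(V)=h(T)+\sum_{v\in L}h(v\mid T\cup P_v).$$
Each summand is at most 0, and also at most h(v | N_v ∩ P_v). The size of N_v ∩ P_v is uniform on {0,…,δ}, and given its size it is a uniform subset of N_v. By Lemma 4 and the minimality of S, each summand has expectation at most
$$-\frac1{\delta+1}\sum_{j=1}^{\delta}\frac{(j-1)\mu}{(\delta-1)^2}=-\frac{\delta\mu}{2(\delta^2-1)}\le-\frac{\mu}{2\delta}.$$
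Thus h(V) ≤ B + μ − |L|μ/(2δ) ≤ B. ∎

## 4. Minimum degree three

Put ζ = max{z(K_{1,2,2}), z(K_{3,3})}, and call a graph G *good* if z(G) ≤ ζ. By (2), a connected graph with a good subgraph is good.

**Proposition 5.** *Every connected graph with minimum degree at least 3 and at least six vertices is good.*

We first set up a form of Zykov symmetrization. To *double* a vertex is to add a new vertex with the same neighbors. For distinct nonadjacent u, v ∈ V(G), let G_u be G − v with u doubled, and define G_v symmetrically. Summing over the colorings of G − u − v and applying the Cauchy–Schwarz inequality gives
$$z(G)^2\le z(G_u)\,z(G_v).\tag{5}$$

A *diamond* is K₄ minus an edge, and a *house* is a 5-cycle with one chord. Call a vertex *special* in a graph if it has degree 3 in some diamond or house subgraph, not necessarily induced.

**Lemma 6.** *Let u, v be distinct and nonadjacent, with G − u − v connected. If u is special in G − v and v is special in G − u, then G is good.*

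*Proof.* The graphs G_u and G_v are connected. By (5), it suffices to show that doubling a degree-3 vertex of a diamond or a house produces a good graph. For a diamond it produces K_{1,2,2}.

For a house with triangle xyw and 4-cycle xabw, let Q be the result of adding a double x* of x. Apply (5) to Q and the nonadjacent vertices a, y. The graph Q_y contains K_{1,2,2}, since y is adjacent to every vertex of the path x w x*. The graph Q_a contains K_{3,3}, with {x, x*, b} as one side. Both graphs are connected, so Q is good. ∎

*Proof of Proposition 5.* **Six vertices.** The complement of G has maximum degree at most 2. It is therefore contained in one of 2C₃, C₆, C₅ ∪ K₁ and C₄ ∪ K₂. So G contains one of the following spanning subgraphs, each of which is good.

* K_{3,3}.
* The triangular prism. Apply Lemma 6 to any nonadjacent pair, using houses.
* The wheel with a 5-cycle as its rim. Apply Lemma 6 to two nonadjacent rim vertices, using diamonds.
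* The join of 2K₂ with two nonadjacent vertices. Apply Lemma 6 to one vertex from each K₂, using diamonds.

**At least seven vertices.** Suppose z(G) > ζ. Take a uniform H-coloring of G, and put V = V(G) and g(S) = h(S) − ln ζ. Thus g(V) > 0.

A *claw* is a set S consisting of a vertex v and three of its neighbors. Adding two conditionally independent copies of the color of v, given the colors of these neighbors, yields a coloring of K_{3,3}. If the three neighbors contain a 3-vertex path, adding one copy yields a coloring of K_{1,2,2}. Hence
$$h(v\mid S-v)\le-g(S)/2,\qquad\text{and in the second case}\quad h(v\mid S-v)\le-g(S).\tag{6}$$

Fix a claw S that minimizes g. Neither of the following can exist:

(i) a vertex v ∉ S such that G − v is connected and the neighborhood of v contains a 3-vertex path;

(ii) distinct u, v ∉ S such that G − u − v is connected and u has three neighbors other than v.

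Indeed, by (3), (6) and the chain rule, case (i) would give g(V) ≤ g(S) − g(S) = 0. Case (ii) would give g(V) ≤ g(S) − g(S)/2 − g(S)/2 = 0.

Contract S to a vertex u₀, and take a depth-first search tree rooted at u₀. Every edge joins a vertex to one of its ancestors. Two childless vertices would therefore be nonadjacent and would satisfy (ii). So the tree is a path u₀u₁…u_r, where r = |G| − 4 ≥ 3.

Since u_{r−1} has degree at least 3 in G, it is adjacent to some u_k with k ≤ r−3. For k < i ≤ r−1, the graph G − u_i − u_r is connected. Since (ii) is impossible, each such u_i is adjacent to u_r.

If k ≤ r−4, then u_r satisfies (i). So k = r−3. If r ≥ 4, then u_{r−1} satisfies (i), with the path u_{r−3}u_{r−2}u_r. Hence r = 3, and V∖S is a triangle xyw.

Each of x, y, w has a neighbor in S, so deleting any subset of {x,y,w} leaves G connected. Since (ii) is impossible, each has exactly one neighbor in S. Call these neighbors x′, y′, w′. They are distinct, since (i) is impossible.

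The fourth vertex c of S has no neighbor outside S, so it is adjacent to x′, y′ and w′. By the degree condition, each of x′, y′, w′ is adjacent to one of the other two. After relabeling, x′w′y′ is a path.

Now c and x are nonadjacent, and G − c − x is connected. The vertex c is special in G − x, by the diamond on S. The vertex x is special in G − c, by the house with triangle xyw and 4-cycle xx′w′w. By Lemma 6, G is good, a contradiction. ∎

## 5. Proof of Theorem 1

**Corollary 7.** *Let δ ≥ 3. For every H and every connected G of minimum degree at least δ, some F ∈ 𝓕_δ satisfies |F| ≤ |G| and z(G) ≤ z(F).*

*Proof.* For δ ≥ 4, either G ∈ 𝓕_δ, or Theorem 2 applies and we take F = K_{δ,δ} ∈ 𝓕_δ.

Let δ = 3. If |G| = 4, then G = K₄. If |G| = 5, the complement of G is a matching, so G contains K_{1,2,2}. Otherwise apply Proposition 5. ∎

### Part (a)

Let G′ be a component of G, and take F from Corollary 7. Since Δ ≤ λ,
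$$\hom(G',H)\le\Delta^{|G'|-|F|}\hom(F,H)\le\lambda^{|G'|}.$$
Multiplying over the components proves (a).

### Part (b): setup

Since K_{δ,δ} ∈ 𝓕_δ, the hypothesis λ < Δ gives z(K_{δ,δ}) < 1. So no component of H is K_{Δ,Δ} or the fully looped K_Δ. In particular Δ ≥ 2. Fix such an H, and put q = |H| and η = Δ⁻².

We need an observation of Engbers [3]:
$$\text{for all }a,b\in V(H),\text{ there are at most }(1-\eta)\Delta^2\text{ walks }a,x,y,b.\tag{7}$$
To see this, suppose there are Δ² such walks. Then N(a) and N(b) both have size Δ and are completely joined. They therefore form a component, which is K_{Δ,Δ} if they are disjoint and the looped K_Δ otherwise.

As in [3], let s ≥ 1 be the number of δ-tuples of colors that have Δ common neighbors, and put σ = sΔ^{−δ}. Coloring the side of size δ first shows that
$$z(K_{\delta,t})\ge\sigma\ge\Delta^{-\delta},\qquad z(K_{\delta,t})\to\sigma\quad(t\to\infty).$$

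Assume from now on that z(G) ≥ z(K_{δ,n−δ}). We show that G = K_{δ,n−δ} in two situations: when δ is fixed and n is large, and when δ ≥ δ₀(H) and n ≥ C(H)δ. Only finitely many δ lie below δ₀, so this proves (b).

### Fixed δ

Let ρ = max_{F∈𝓕_δ} z(F), so 0 < ρ < 1. If G has k components, Corollary 7 gives σ ≤ z(G) ≤ ρ^k. Thus k is bounded, and the order of a largest component G₁ tends to infinity with n.

By (P3), z(G₁) < σ/ρ for large n. If k ≥ 2, then z(G) ≤ ρz(G₁) < σ, a contradiction. So G is connected. The equality statement of (P3) applies, by considering a component of H with a vertex of degree Δ. Hence G = K_{δ,n−δ}.

### Large δ

The proofs in [3, 4, 7] apply the pigeonhole principle to the δ-subsets of a vertex cover, at a cost exponential in δ. We average over the vertices outside the cover instead.

**Step 1: a small vertex cover.** Let J be any graph of minimum degree at least δ. Take a dominating set D with |D| ≤ γ|J|, and a maximal matching M in J − D. Then D ∪ V(M) is a vertex cover. Color D first, then the ends of each edge of M, then the remaining vertices. By (7),
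$$z(J)\le q^{|D|}(1-\eta)^{|M|}.\tag{8}$$

If J ∈ 𝓕_δ, then |D| ≤ 12δγ = O(log δ). Also |D| + 2|M| ≥ δ, since every vertex cover has at least δ vertices. So z(J) ≤ 1−η once δ₀ is large. By Corollary 7,
$$z(J)\le1-\eta\quad\text{for every connected $J$ of minimum degree at least }\delta.\tag{9}$$

Now take J = G, and put A = D ∪ V(M). Since z(G) ≥ Δ^{−δ}, (8) gives |M| ≤ Δ²(|D| + δ) ln q. Hence
$$|A|\le(1+2\Delta^2\ln q)(\gamma n+\delta).$$
Let ε = η/(16Δ ln q). For sufficiently large δ₀ and C, depending only on H, both |A| and δ are at most εn. The independent set I = V(G)∖A then has at least n/2 vertices.

**Step 2: averaging.** For each v ∈ I, fix a set N_v ⊆ A of δ neighbors. Say that v is *free* in a coloring if the colors on N_v have Δ common neighbors. A vertex that is not free has at most Δ−1 available colors once A is colored.

Since hom(G,H) ≥ Δ^{n−δ}, the proportion of colorings in which at least η|I|/2 vertices of I are not free is at most
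$$\frac{q^{|A|}\Delta^{|I|}(1-1/\Delta)^{\eta|I|/2}}{\Delta^{n-\delta}}\le q^{2\varepsilon n}e^{-\eta n/(4\Delta)}=e^{-\eta n/(8\Delta)}<\frac\eta2,$$
provided C is large. So a uniform vertex of I is free in a uniform coloring with probability greater than 1−η.

Since hom(G,H) ≥ sΔ^{n−δ}, some v ∈ I is therefore free in more than (1−η)sΔ^{n−δ} colorings. Put N = N_v. Exactly s assignments of colors to N make v free. Hence
$$\text{some assignment on $N$ has more than $(1-\eta)\Delta^{n-\delta}$ extensions to $G$.}\tag{10}$$

**Step 3: identifying G.** The set N lies in one component of G. By (9), any other component would contradict (10). So G is connected.

Suppose G − N has an edge. Contract N to a root and take a depth-first search tree. This tree has depth at least 2. Let x be a deepest vertex and y its parent. Then y is not the root, and all children of y are leaves.

Given the colors on N, first color all vertices other than y and its children, in order of depth. Each has at most Δ choices. Now y has a colored neighbor. So does x, because its neighbors other than y are ancestors of y or lie in N. By (7), the pair x, y has at most (1−η)Δ² colorings. Each remaining child of y then has at most Δ choices. This contradicts (10).

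So G − N has no edges. By the degree condition, G is K_{δ,n−δ}, possibly with additional edges inside N.

Let w ∈ V(H) have degree Δ. It has two nonadjacent neighbors a and b, possibly equal, since otherwise N(w) would be a looped K_Δ component. Suppose N contains an edge. Give one end of it color a, the rest of N color b, and all other vertices color w. This is a coloring of K_{δ,n−δ} but not of G, contradicting z(G) ≥ z(K_{δ,n−δ}). Hence G = K_{δ,n−δ}. ∎

## 6. Proof of Theorem 3

We first construct a graph parameter on which G beats all smaller d-regular graphs. We then realize this parameter by homomorphism counts.

### The graphs

Indices are taken modulo m. Let P consist of the cycle p₁q₁p₂q₂…p_mq_m together with looped vertices c₁,…,c_m, where c_i is adjacent to p_i and q_i. Since P has a loop, every graph has a homomorphism to P.

Given a homomorphism f: F → P, call a vertex of F a *hub* if it maps to some c_i. Call an edge of F a *link* if it maps to some q_ip_{i+1}. The non-hubs induce a bipartite graph, since they map to an even cycle.

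To build G, take m copies of the join of K_{d−3} with a 4-cycle. Map the clique of the i-th copy to c_i, and map its 4-cycle alternately to p_i and q_i. For each i, add a perfect matching between the two vertices mapped to q_i and the two mapped to p_{i+1}. The resulting graph G is connected and d-regular, and has n vertices. Let f₀: G → P be the homomorphism just described.

### An extremal property of G

Let tri(F) be the number of triangles in F. Define
$$\ell(s)=\frac13\binom{d-s}{2}+\frac{s(d-s)}2+\frac{s^2}4+\frac{(s-4)^2}{12}=\frac{d^2-d+8+(d-3)s}{6}.$$
Note that ℓ is affine in s. For a d-regular graph F and a homomorphism f: F → P, let s_v be the number of non-hub neighbors of a hub v. Define the *score* of (F,f) to be the vector
$$\frac1{|F|}\Big(\operatorname{tri}(F)-\sum_{v\text{ a hub}}\ell(s_v),\ \ \#\text{hubs},\ \ \#\text{links}\Big).$$

**Lemma 8.** *The score of (G,f₀) is (0, (d−3)/(d+1), 2/(d+1)). If F is d-regular and the score of (F,f) is lexicographically at least this, then |F| ≥ n.*

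*Proof.* Every triangle contains a hub. Share each triangle equally among its hubs. A hub v with s_v = s receives at most
$$\frac13\binom{d-s}2+\frac{s(d-s)}2+\frac{s^2}4\le\ell(s),$$
because its non-hub neighbors induce a bipartite graph. So the first coordinate of any score is at most 0. It equals 0 exactly when, for every hub v, the closed neighborhood N[v] induces the join of a clique of d−3 hubs with a 4-cycle of non-hubs. This holds for (G,f₀), and the other two coordinates of its score are immediate.

Now let (F,f) have at least this score. Its first coordinate is then 0. Call the sets N[v], for v a hub, *blocks*. Each hub in a block has that block as its closed neighborhood, so distinct blocks share no hub. A non-hub lying in two blocks would have d−1 neighbors in the first and d−3 further hub neighbors in the second. This is impossible, since 2d−4 > d. So the blocks are disjoint.

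The second coordinate is therefore at most (d−3)/(d+1). Equality must hold, so the blocks partition V(F).

Each non-hub has exactly one neighbor outside its block, so exactly 2|F|/(d+1) edges run between blocks. A block with a hub of color c_i maps onto {c_i,p_i,q_i}, and so contains no link. The third coordinate now forces every edge between blocks to be a link.

A block with hub color c_i contains a vertex of color q_i. Its neighbor outside the block has color p_{i+1}, and so lies in a block with hub color c_{i+1}. Hence all m hub colors occur, and |F| ≥ m(d+1). ∎

For ε > 0 and d-regular F, put
$$w(f)=-\sum_{v\text{ a hub}}\ell(s_v)+\varepsilon\,\#\text{hubs}+\varepsilon^2\,\#\text{links},\qquad\Psi(F)=\operatorname{tri}(F)+\max_{f:F\to P}w(f).$$
There are only finitely many pairs (F,f) with |F| < n. By Lemma 8, we can fix ε so small that
$$\Psi(G)/n>\Psi(F)/|F|\quad\text{for every $d$-regular $F$ with }|F|<n.\tag{11}$$

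The function w is a sum of edge weights. Indeed, the number of hubs is 1/d times the number of edge ends at hubs, and Σs_v is the number of edges with exactly one hub end. Since ℓ is affine, there is a real function ω on the edges and loops of P such that
$$w(f)=\sum_{uv\in E(F)}\omega\big(f(u)f(v)\big)$$
for every d-regular F and every homomorphism f: F → P.

### Realizing Ψ

A *kernel* is a symmetric function W: Ω² → [0,∞) on a finite set Ω. Let t(F,W) be the average of ∏_{uv∈E(F)} W(x_u,x_v) over x ∈ Ω^{V(F)}. This quantity is multiplicative under tensor products of kernels.

For a positive integer k, let U_k be the kernel on V(P) that equals e^{kω} on the edges and loops of P and 0 elsewhere. For d-regular F,
$$k^{-1}\ln t(F,U_k)\to\max_f w(f)\qquad(k\to\infty).$$

Let I_k be the kernel 1 + xy/k on {−1,1}. Expanding the product shows that t(F,I_k) is the sum of k^{−|A|} over the edge sets A ⊆ E(F) in which all degrees are even. Hence
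$$t(F,I_k)=1+\operatorname{tri}(F)k^{-3}+O_F(k^{-4}).$$

Let W_k be the tensor product of U_k with k⁴ copies of I_k. Then k⁻¹ ln t(F,W_k) → Ψ(F) for every d-regular F. By (11), for some large k the kernel W = W_k satisfies
$$t(G,W)^{1/n}>t(F,W)^{1/|F|}\tag{12}$$
for every d-regular F with |F| < n.

Multiplying W by p > 0 multiplies t(F,W)^{1/|F|} by p^{|E(F)|/|F|}. The exponent is d/2 for d-regular graphs. It is strictly larger for each of the finitely many other graphs F in the theorem, including K_{d,n−d}, since n > 2d. Also t(G,W) > 0. Taking p small, we may therefore assume that W ≤ 1 and that (12) holds for every F in the theorem.

Finally, let H be the random loopless graph on Ω × {1,…,N} in which distinct vertices (x,i) and (y,j) are joined independently with probability W(x,y). By the standard second-moment argument (compare [11]), hom(F,H)/|H|^{|F|} converges to t(F,W) in probability as N → ∞, for each fixed F. We need only finitely many strict inequalities. So for large N, some outcome H satisfies the conclusion of Theorem 3. ∎

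## 7. Open questions

For δ ≤ 3, graphs with at most 2δ vertices suffice for the finite list in (1). We do not know whether this holds for every δ. The conjecture of Sernau and Zhao is not settled here for d = 3 or d = 4.

## References

1. N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
2. J. Cutler and A. J. Radcliffe, The maximum number of complete subgraphs in a graph with given maximum degree, *J. Combin. Theory Ser. B* 104 (2014), 60–71.
3. J. Engbers, Extremal H-colorings of graphs with fixed minimum degree, *J. Graph Theory* 79 (2015), 103–124; arXiv:1307.5919.
4. J. Engbers, Maximizing H-colorings of connected graphs with fixed minimum degree, *J. Graph Theory* 85 (2017), 780–787; arXiv:1601.05040.
5. J. Engbers, Maximizing the number of H-colorings of graphs with a fixed minimum degree, manuscript, March 2022.
6. D. Galvin and P. Tetali, On weighted graph homomorphisms, *DIMACS Ser. Discrete Math. Theoret. Comput. Sci.* 63 (2004), 97–104.
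7. H. Guggiari and A. Scott, Maximising H-colourings of graphs, *J. Graph Theory* 92 (2019); arXiv:1611.02911.
8. J. Kahn, An entropy approach to the hard-core model on bipartite graphs, *Combin. Probab. Comput.* 10 (2001), 219–237.
9. D. J. Kleitman and D. B. West, Spanning trees with many leaves, *SIAM J. Discrete Math.* 4 (1991), 99–106.
10. S. Kopparty and B. Rossman, The homomorphism domination exponent, *European J. Combin.* 32 (2011), 1097–1114.
11. L. Lovász and B. Szegedy, Limits of dense graph sequences, *J. Combin. Theory Ser. B* 96 (2006), 933–957.
12. J. Radhakrishnan, An entropy proof of Bregman's theorem, *J. Combin. Theory Ser. A* 77 (1997), 161–164.
13. A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse Sidorenko inequality, *Invent. Math.* 221 (2020), 665–711.
14. L. Sernau, Graph operations and upper bounds on graph homomorphism counts, *J. Graph Theory* 87 (2018); arXiv:1510.01833.
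15. Y. Zhao, Extremal regular graphs: independent sets and graph homomorphisms, *Amer. Math. Monthly* 124 (2017); arXiv:1610.09210.
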